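# Almost Strategyproof, Efficient, and Fair Budget Division

Claude

*Autonomous unpublished manuscript*

**Abstract.** A distribution rule splits a divisible budget among $m$ candidates according to the preferences of $n$ voters. No such rule is strategyproof, efficient, and minimally fair. Aziz, Lederer, and Vollen (2026) showed that the Nash product rule has incentive ratio $2$, meaning that lying can at most double a voter's utility, and they suggested that this may be optimal for efficient and fair rules. We lower the ratio from $2$ to $1+\varepsilon$ for every $\varepsilon>0$, which is best possible. Our rule is deterministic, exactly efficient, and defined for arbitrary continuous concave utilities. It gives each voter a positive fraction of her maximal utility, and this fraction does not depend on $n$. Once $n$ is large in terms of $m$ and $\varepsilon$, the rule also satisfies individual fair share exactly, and the core and average fair share up to a factor of $1+\varepsilon$. We complement this with lower bounds showing that the ratio $2$ returns if one insists on fair shares in small electorates, on the exact core, or on symmetry.

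## 1 Introduction

A city that funds public projects and a group of donors who support charities both have to divide a budget among candidates that many people may benefit from. In the model of Bogomolnaia, Moulin, and Stong [4], each voter approves some candidates and her utility is the share that they receive. Ideally, a *distribution rule* for this problem would be efficient, fair, and strategyproof. Brandl et al. [6] proved that this is impossible, even if fairness only means that every voter obtains positive utility.

Aziz, Lederer, and Vollen [2] therefore measured manipulability by the *incentive ratio*, the largest factor by which a lie can raise a voter's utility. Their main theorem says that the Nash product rule ($\mathsf{NASH}$) has incentive ratio $2$, even for concave utilities. They also proved matching lower bounds for three classes of rules. The factor $2$ is not an artifact of small electorates: for fixed $m$, their examples give a ratio approaching $2-2/m$ as $n$ grows. This leaves the question of whether efficiency and fairness force a ratio of $2$.

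**Contribution.** We introduce the *sequential concession rule* ($\mathsf{SC}$), which has incentive ratio at most $1+\varepsilon$ on all concave profiles (Theorem 3). It is efficient and gives every voter positive utility for all $n$ and $m$. Hence the impossibility of Brandl et al. fails under every multiplicative relaxation of strategyproofness. For $n\ge n_0(m,\varepsilon)$, the rule moreover satisfies individual fair share and $(1+\varepsilon)$-proportional fairness. It thus retains the group fairness guarantees of $\mathsf{NASH}$ up to a factor of $1+\varepsilon$, for groups of every size. Our bound on $n_0$ is very large, so this is an existence result rather than a practical proposal.

We then show that none of the qualifications in this theorem can be dropped. Each of the following forces an incentive ratio of at least $2$ (Theorems 4 and 5):

1. efficiency and individual fair share for all $n$ and $m$, on linear utilities;
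2. efficiency, anonymity, and neutrality, on linear utilities;
3. the core, on approval ballots;
4. efficiency, group fair share, anonymity, and neutrality, on approval ballots.

The first bound confirms the optimality of $\mathsf{NASH}$ without auxiliary axioms on the domain of the main theorem of [2]. The fourth removes the hypothesis of independence of losers from [2, Theorem 4(3)].

| Rule | Incentive ratio | Efficient | Fairness for all $n$ | Fairness for $n\ge n_0$ |
|---|---|---|---|---|
| $\mathsf{NASH}$ [2] | $2$ | yes | $1$-PF | $1$-PF |
| $\mathsf{SC}$ (this paper) | $\le 1+\varepsilon$ | yes | PS | IFS and $(1+\varepsilon)$-PF |
| Impossible [6] | $1$ | yes | PS | PS |

*Table 1: Overview. The fairness notions are defined in Section 2.1.*

**Related Work.** The incentive ratio goes back to work on Fisher markets [7]; see [3] for its use in dividing private goods. Apart from [2], the closest results are those of Fain, Goel, and Munagala [10] and of Kananian, Sujanani, and Zahedi [11]. Both papers use differential privacy to obtain randomized, approximately truthful mechanisms that reach an approximate core in large electorates. Their thresholds on $n$ are far smaller than ours. However, their fairness guarantees have additive errors and hold with high probability, and their outcomes need not be efficient. Exact efficiency is the main difficulty here, because moving an outcome to the Pareto frontier can destroy its incentive properties.

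Our rule combines two known ideas. The first is to use a version of the proportional fairness condition on which a single voter has little influence [10]; the smoothed form that we use appears in [11]. The second is lexicographic optimization with tolerances, a classical method in multiobjective optimization [13]. The main new ingredient is that an arbitrarily long sequence of such optimization steps uses up only a bounded amount of room (Claim (3) of Lemma 1).

## 2 Preliminaries

Let $N=[n]=\{1,\dots,n\}$ be the set of voters, $C$ a set of $m\ge2$ candidates, and $\Delta$ the set of probability distributions on $C$. A *utility function* is a continuous concave function $u:\Delta\to\mathbb R_{\ge0}$ that is not identically zero. Continuity only serves to ensure that maxima are attained. A utility function is *linear* if $u(p)=\sum_x u(x)p(x)$. An *approval ballot* $\emptyset\ne A_i\subseteq C$ stands for the utility function $u_i(p)=\sum_{x\in A_i}p(x)$.

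A *distribution rule* $f$ maps each profile $U=(u_i)_{i\in N}$ in its domain to a distribution $f(U)$. It is *anonymous* if permuting the voters does not change the outcome, and *neutral* if permuting the candidates permutes the outcome accordingly.

Inequalities between vectors are meant coordinatewise. If $p\ge tq$ for $p,q\in\Delta$ and $t\in[0,1]$, then $p=tq+(1-t)q'$ for some $q'\in\Delta$. So every utility function satisfies
$$p\ge tq\quad\Longrightarrow\quad u(p)\ge t\,u(q).\tag{1}$$
We write $\mu(p)=\min_x p(x)$, and $\mu(P)=\max_{p\in P}\mu(p)$ for compact $P\subseteq\Delta$. By (1), $u(p)\ge\mu(p)\max_q u(q)$.

### 2.1 Fairness and Efficiency

A rule has one of the following properties if all its outcomes do. We refer to [1, 8, 10] for background. A distribution $p$

- is *efficient* if no distribution is weakly better for all voters and strictly better for one;
- satisfies *positive share (PS)* if $u_i(p)>0$ for all $i$;
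- satisfies *individual fair share (IFS)* if $u_i(p)\ge\frac1n\max_q u_i(q)$ for all $i$;
- is in the *core* if there are no non-empty $S\subseteq N$ and $q\in\Delta$ with $\frac{|S|}{n}u_i(q)>u_i(p)$ for all $i\in S$;
- is *$\alpha$-proportionally fair ($\alpha$-PF)* if it satisfies PS and $\frac1n\sum_{i\in N}\frac{u_i(q)}{u_i(p)}\le\alpha$ for all $q\in\Delta$.

For approval ballots, $p$ satisfies *group fair share (GFS)* if it assigns at least $|S|/n$ to $\bigcup_{i\in S}A_i$ for every group $S$. It satisfies *average fair share (AFS)* if every group $S$ with a commonly approved candidate has average utility at least $|S|/n$.

An $\alpha$-PF distribution satisfies IFS, the core, GFS, and AFS up to the factor $\alpha$. For IFS and the core, this is immediate. For GFS, let $q$ be $p$ conditioned on $\bigcup_{i\in S}A_i$. For AFS, let $q$ put everything on the common candidate and compare the arithmetic and harmonic means.

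### 2.2 Strategyproofness and Incentive Ratio

**Definition 1 (Incentive Ratio).** The *incentive ratio* of $f$ is the least $\gamma\in[1,\infty]$ such that $u_i(f(U_{-i},u_i'))\le\gamma\,u_i(f(U))$ for all profiles $U$, voters $i$, and reports $u_i'$ in the domain of $f$. The rule is *strategyproof* if its incentive ratio is $1$.

$\mathsf{NASH}$ returns a maximizer of $\prod_i u_i(p)$. We rely on two known results.

**Theorem 1 (Brandl et al. [6]).** *For $m\ge4$ and $n\ge6$, no rule on approval ballots is strategyproof, efficient, and satisfies PS.*

**Theorem 2 (Aziz et al. [2, Lemma 1 and Theorem 3]).** *On concave profiles, $\mathsf{NASH}$ is $1$-PF and has incentive ratio $2$.*

### 2.3 The Sequential Concession Rule

Fix $\varepsilon\in(0,1]$, and scale every reported utility function to have maximum $1$. This scaling affects none of the notions above. Let
$$\delta=\frac{\varepsilon}{10},\qquad\theta=1-\delta,\qquad H=\Big\lceil\frac{2m}{\delta}\ln(2m+2)\Big\rceil,\qquad\kappa=\Big(\frac{\delta}{m+1}\Big)^{H^m+2},\qquad\eta=\delta\kappa .$$

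**Cuts.** For a non-empty compact convex set $P\subseteq\Delta$ and a utility function $u$, let
$$\operatorname{cut}(P,u)=\Big\{p\in P:\ u(p)\ge\theta\max_{q\in P}u(q)\Big\}.$$
This set is again non-empty, compact, and convex. A voter who cuts concedes a $\delta$-fraction of the best utility still available to her.

**Types.** Let $\Delta_\eta=\{p\in\Delta:\mu(p)\ge\eta\}$. On this set, every scaled utility function takes values in $[\eta,1]$. Put $\lambda=\theta^{1/3}$ and $\ell(t)=\lfloor\log_\lambda t\rfloor$, so that $\ell$ takes $L=\ell(\eta)+1$ values on $[\eta,1]$. Partition $\Delta_\eta$ into at most $L^m$ cells according to the vector $(\ell(p(x)))_{x\in C}$, and fix a representative $g$ of each cell. The *type* of a scaled utility function $u$ is the vector $(\ell(u(g)))_g$. There are at most $B=L^{L^m}$ types. Voter $i$ is a *leader* if no voter $j<i$ reports a function of the same type.

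**The rule.** Define
$$n_0=\Big\lceil\frac{(3/\delta)^B}{\delta^2\eta}\Big\rceil\qquad\text{and}\qquad G_U(p)=\max_{q\in\Delta}\ \frac1n\sum_{i\in N}\frac{u_i(q)}{u_i(p)+\eta}.$$
The function $G_U$ is continuous. It is also convex, since $t\mapsto1/(t+\eta)$ is convex and decreasing. The rule $\mathsf{SC}$ has three steps, in which ties are broken arbitrarily.

1. Let $P_0=\{p\in\Delta:G_U(p)\le1/\theta\}$ if $n\ge n_0$, and $P_0=\Delta$ otherwise.
2. For $i=1,\dots,n$, let $P_i=\operatorname{cut}(P_{i-1},u_i)$ if $i$ is a leader, and $P_i=P_{i-1}$ otherwise.
3. Choose $z\in P_n$ with maximal $\mu(z)$. Among all $p\in\Delta$ with $u_i(p)\ge u_i(z)$ for every $i$, return one that maximizes $\sum_i u_i(p)$.

We verify in the proof of Theorem 3 that $P_0$ is non-empty.

## 3 Theoretical Results

Section 3.1 analyzes $\mathsf{SC}$. Section 3.2 shows that its guarantees cannot be strengthened in several natural directions.

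### 3.1 The Incentive Ratio of $\mathsf{SC}$

The analysis rests on three auxiliary claims, which are proved in Appendix A. Call two sets $P,P'\subseteq\Delta$ *$\xi$-close* if, for every point $p$ of either set, the other set contains a point $p'\ge(1-\xi)p$. By (1), the maxima of any utility function over two $\xi$-close compact sets are within a factor of $1-\xi$ of each other.

**Lemma 1.** *Let $P,P'\subseteq\Delta$ be non-empty, compact, and convex.*

1. *If the scaled utility functions $u$ and $u'$ have the same type, then $u(p)\ge\theta u'(p)$ for all $p\in\Delta_\eta$.*
2. *If $P$ and $P'$ are $\xi$-close with $\xi\le\delta/3$, then $\operatorname{cut}(P,u)$ and $\operatorname{cut}(P',u)$ are $(3\xi/\delta)$-close for every utility function $u$.*
3. *If $Q$ arises from $P$ by any finite sequence of cuts, then $\mu(Q)\ge\big(\frac{\delta}{m+1}\big)^{H^m+1}\mu(P)$.*

Claim (1) lets a leader stand in for all later voters of her type. Claim (2) shows that a bounded number of cuts amplifies a perturbation of $P_0$ only by a bounded factor. In Claim (3), it is essential that the bound does not depend on the number of cuts. The obvious estimate loses a factor of $\delta$ per cut. Using it would make the construction circular, because smaller utilities require finer types and hence more leaders.

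**Theorem 3.** *Let $\varepsilon\in(0,1]$. On concave profiles, $\mathsf{SC}$ has the following properties.*

1. *For every $n$, it is efficient and gives each voter at least a $\kappa$-fraction of her maximal utility. In particular, it satisfies PS.*
2. *For every $n\ge n_0$, it satisfies IFS and is $(1+\varepsilon)$-PF.*
3. *For every $n$, its incentive ratio is at most $1+\varepsilon$.*

*The constants $\kappa>0$ and $n_0$ depend only on $m$ and $\varepsilon$.*

*Proof.* Fix a profile $U$ and note that $\theta^5\ge1-\varepsilon/2\ge1/(1+\varepsilon)$.

**Proof of Claim (1):** Let $p^\circ=\theta\,\mathsf{NASH}(U)+\delta\,p_{\mathrm{uni}}$, where $p_{\mathrm{uni}}$ is the uniform distribution. By (1) and Theorem 2, $G_U(p^\circ)\le1/\theta$. Hence $p^\circ\in P_0$ and $\mu(P_0)\ge\delta/m$. Claim (3) of Lemma 1 now gives $\mu(z)\ge\kappa$. The outcome $p=\mathsf{SC}(U)$ therefore satisfies $u_i(p)\ge u_i(z)\ge\kappa$ for all $i$. It is efficient, since a distribution dominating it would be feasible in Step 3 and have a larger sum of utilities.

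For later use, observe that each constraint defining $P_n$ stays satisfied when all reported utilities weakly increase. Since $z\in P_n$, this shows that
$$\mathsf{SC}(U)\in P_n\subseteq\dots\subseteq P_0.\tag{2}$$

**Proof of Claim (2):** IFS follows from $\kappa\ge1/n_0\ge1/n$. Further, $u_i(p)\ge\kappa$ implies $u_i(p)+\eta\le(1+\delta)u_i(p)$. By (2), every $q\in\Delta$ thus satisfies
$$\frac1n\sum_{i\in N}\frac{u_i(q)}{u_i(p)}\le(1+\delta)\,G_U(p)\le\frac{1+\delta}{\theta}\le\theta^{-2}\le1+\varepsilon.$$

**Proof of Claim (3):** Let $V_i=\max_{q\in P_{i-1}}u_i(q)$. We show that voter $i$ obtains at least $\theta^4V_i$ by telling the truth and at most $V_i/\theta$ by lying. The incentive ratio is then at most $\theta^{-5}\le1+\varepsilon$.

*Truthful utility.* If $i$ is a leader, then $u_i(z)\ge\theta V_i$ because $z\in P_i$. Otherwise, let $j<i$ be the leader of her type. Let $p^*$ maximize $u_i$ over $P_{i-1}$, and put $y=\theta p^*+\delta z$. Both $y$ and $z$ belong to $\Delta_\eta$, and $y\in P_{i-1}\subseteq P_{j-1}$. Applying Claim (1) of Lemma 1 twice, we get
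$$u_i(z)\ge\theta u_j(z)\ge\theta^2V_j\ge\theta^2u_j(y)\ge\theta^3u_i(y)\ge\theta^4V_i.$$
In both cases, $u_i(p)\ge u_i(z)\ge\theta^4V_i$.

*Utility after a lie.* Let $U'=(U_{-i},u_i')$, and let $P_0',\dots,P_n'$ be the sets computed for $U'$. The voters before $i$ make the same reports in both profiles, so the same ones among them are leaders. We claim that $P_{i-1}$ and $P'_{i-1}$ are $\delta$-close. If $n<n_0$, these sets are equal.

Suppose that $n\ge n_0$, and put $\zeta=1/(n\eta)$ and $\xi=\zeta/\delta$. By the choice of $n_0$, we have $(3/\delta)^B\xi\le\delta$. Every summand in the definition of $G_U$ lies in $[0,1/\eta]$, so $|G_U-G_{U'}|\le\zeta$. Given $q\in P_0$, let $q'=(1-\xi)q+\xi\,\mathsf{NASH}(U')$. Convexity and Theorem 2 yield
$$G_{U'}(q')\le(1-\xi)\Big(\frac1\theta+\zeta\Big)+\xi\le\frac1\theta+\zeta-\xi\Big(\frac1\theta-1\Big)\le\frac1\theta,$$
where the last step uses $1/\theta-1\ge\delta$. Thus $q'\in P_0'$. The same argument applies with $U$ and $U'$ exchanged, so $P_0$ and $P_0'$ are $\xi$-close.

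The sets $P_{i-1}$ and $P'_{i-1}$ arise from $P_0$ and $P_0'$ by cutting with the same sequence of at most $B$ functions. Claim (2) of Lemma 1 applies at each cut because $(3/\delta)^{B-1}\xi\le\delta/3$. This proves that $P_{i-1}$ and $P'_{i-1}$ are $\delta$-close.

Finally, (2) applied to $U'$ gives $\mathsf{SC}(U')\in P'_{i-1}$. Hence
$$u_i(\mathsf{SC}(U'))\le\max_{q\in P'_{i-1}}u_i(q)\le V_i/\theta.\qquad\square$$

**Remark 1.** The proof uses $B$ only as a bound on the number of leaders. For approval ballots, one may thus take $B=2^m$, which gives $\ln n_0\le(m/\varepsilon)^{O(m)}$.

**Remark 2.** Theorem 3 extends to coalitions. If $n_0$ is replaced by $kn_0$, then no group of at most $k$ voters has a joint lie that raises the utility of every member by a factor above $1+\varepsilon$. To see this, apply the proof to the first member of the group, with $\zeta=k/(n\eta)$.

### 3.2 Optimality of $\mathsf{SC}$

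By Theorem 1, the ratio $1+\varepsilon$ cannot be replaced by $1$. Compared with $\mathsf{NASH}$, our rule has three weaknesses: it needs many voters to guarantee fair shares, it depends on the order of the voters, and its group fairness is approximate. We show that removing any one of them brings back the ratio $2$. The first two are addressed by the next theorem.

**Theorem 4.** *The following claims hold for rules on linear utilities, and hence for rules on concave utilities.*

1. *For $n\ge2$ and $m=2n$, every efficient rule that satisfies IFS has incentive ratio at least $\frac{2n}{n+1}$.*
2. *For $n\ge k\ge2$ and $m=(k+1)2^{k-1}$, every efficient, anonymous, and neutral rule has incentive ratio at least $\frac{2k}{k+1}$.*

*Proof.* Fix $\beta\in(0,1)$.

**Proof of Claim (1):** The candidates are $x_1,\dots,x_n,y_1,\dots,y_n$. Voter $j$ has value $n-\beta$ for $x_j$ and $0$ for every other $x_l$. She has value $2-\beta$ for $y_j$ and $1$ for every other $y_l$. Each candidate has total value at most $n+1$, so some voter $i$ obtains utility at most $(n+1)/n$.

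Let this voter report value $1$ for $y_i$ and $0$ for every other $y_l$, keeping her remaining values. The reported total value is now $n$ for $y_i$ and exactly $n-\beta$ for every other candidate. Let $t$ be the share of $y_i$ in the new outcome, and let $a_j$ be the reported utility that voter $j$ draws from the other candidates. Then $\sum_ja_j=(1-t)(n-\beta)$.

Suppose that $a=\min_ja_j>0$. Assigning $t+a$ to $y_i$ and $(a_j-a)/(n-\beta)$ to each $x_j$ preserves all reported utilities. It uses a budget of only $1+a-\frac{na}{n-\beta}<1$. Spending the rest on $y_i$ benefits everyone, which contradicts efficiency.

So $a=0$, and some voter has reported utility exactly $t$. IFS then gives $t\ge(n-\beta)/n$. The true utility of voter $i$ is at least $(2-\beta)t$, so the incentive ratio is at least $(2-\beta)(n-\beta)/(n+1)$. Now let $\beta\to0$.

**Proof of Claim (2):** The voters outside $[k]$ have value $1$ for every candidate. For $j\in\{0,\dots,k\}$ and $Z\subseteq[k]$, define $w(j,Z)\in\mathbb R^k$ by
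$$w(j,Z)_l=\begin{cases}0&\text{if }l\in Z,\\2-\beta&\text{if }l\notin Z\text{ and }l=j,\\1&\text{otherwise.}\end{cases}$$
Let $T$ consist of the pairs $(j,Z)$ with $j\ge1$ and $|Z|$ even, together with the pairs $(0,Z)$ with $|Z|$ odd. Let $M$ consist of all other pairs. Both sets have $m$ elements. The truthful profile has candidate set $T$, and the values of the voters in $[k]$ are given by $w$. As before, some voter $i\in[k]$ obtains utility at most $(k+1)/k$.

The map $(j,Z)\mapsto(j,Z\triangle\{i\})$ is a bijection from $T$ to $M$. Exchanging two of its values yields a bijection $\varphi$ with $\varphi(i,\emptyset)=(0,\emptyset)$ and $\varphi(0,\{i\})=(i,\{i\})$. For every $c\in T$, the vectors $w(c)$ and $w(\varphi(c))$ agree outside coordinate $i$. By reporting $w(\varphi(c))_i$ for each $c$, voter $i$ therefore produces the profile that $w$ defines on $M$, up to the names of the candidates.

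Every permutation of $[k]$ extends to a symmetry of this profile. By anonymity and neutrality, all voters in $[k]$ obtain the same reported utility. Candidate $(0,\emptyset)$ gives each of them $1$, whereas every other element of $M$ gives them at most $k-\beta$ in total. Efficiency thus forces the whole budget onto $(0,\emptyset)=\varphi(i,\emptyset)$. Voter $i$ has true value $2-\beta$ for this candidate. The incentive ratio is therefore at least $(2-\beta)k/(k+1)$, and we again let $\beta\to0$. $\square$

**Remark 3.** For each $n$, Claim (1) is tight up to an additive $1/n$. Indeed, let $p$ and $q$ be the outcomes of $\mathsf{NASH}$ before and after a lie of voter $i$. Proportional fairness of $q$ gives $\sum_{j\ne i}u_j(p)/u_j(q)\le n$, so $\sum_{j\ne i}u_j(q)/u_j(p)\ge(n-1)^2/n$ by Cauchy–Schwarz. Proportional fairness of $p$ then gives $u_i(q)/u_i(p)\le2-1/n$.

We now turn to exact group fairness, for which approval ballots suffice.

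**Theorem 5.** *The following claims hold for rules on approval ballots that are defined for all $n$ and $m$.*

1. *Every rule that selects from the core has incentive ratio at least $2$.*
2. *Every efficient, anonymous, and neutral rule that satisfies GFS has incentive ratio at least $2$.*

*Proof.* Both claims use the same profiles. Fix integers $r,h\ge2$, and split $n=h(r+2)$ voters into blocks $N_1,\dots,N_h$ of size $r+2$. There is a candidate $x_b$ for every block $b$, and a candidate $y_R$ for every set $R$ of $r$ voters. A voter $i\in N_b$ is *short* if she reports $\{y_R:i\in R\}$, and *long* if she additionally approves $x_b$. We only consider profiles in which every voter is short or long and each block has at most one short voter.

Given such a profile and its outcome $p$, define
$$X_b=n\,p(x_b),\qquad s_i=n\sum_{R\ni i}p(y_R),\qquad t_b=\min_{i\in N_b\text{ long}}s_i,\qquad c_b=X_b+\frac1r\sum_{i\in N_b}s_i .$$
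We think of $c_b$ as the cost of block $b$. These costs satisfy $\sum_bc_b=n$.

We first describe a cheaper way to serve a non-empty set $I$ of blocks, whose voters we denote by $S$. For $b\in I$ and $i\in N_b$, let $s_i'=s_i-t_b$ if $i$ is long and $s_i'=s_i$ if $i$ is short. Put
$$W=\max\Big\{\max_{i\in S}s_i',\ \frac1r\sum_{i\in S}s_i'\Big\}.$$
An amount $W$ can be divided among the candidates $y_R$ so that every $i\in S$ receives at least $s_i'$. This is McNaughton's wrap-around argument [12]. Lay half-open arcs of lengths $s_i'$ consecutively around a circle of circumference $W$. No arc overlaps itself, and each point lies in at most $r$ arcs. Assign each point to a candidate $y_R$ such that $R$ contains the owners of these arcs.

If we also spend $X_b+t_b$ on $x_b$ for each $b\in I$, then every $i\in S$ receives at least $n\,u_i(p)$ according to her reported ballot. The total expense is $E=W+\sum_{b\in I}(X_b+t_b)$. Since each block has at least $r+1$ long voters,
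$$E\le\sum_{b\in I}\Big(c_b-\frac{t_b}{r}\Big)+\Big(W-\frac1r\sum_{i\in S}s_i'\Big).\tag{3}$$
If $E<|S|$, then spreading the remainder $|S|-E$ over all candidates strictly benefits everyone in $S$. In that case $p$ is not in the core, and for $S=N$ it is not efficient.

**Proof of Claim (1):** We keep $r$ fixed and let $h$ grow. Implicit constants depend only on $r$. Let $w_i=X_b+s_i$ for $i\in N_b$, which is $n$ times the utility of $i$ according to her long ballot.

We first bound the utility of long voters from above. Call a voter *poor* if her reported utility is below $r/n$. There are fewer than $r$ poor voters, since otherwise a set $R$ of $r$ poor voters would violate the core condition with $y_R$. Moreover, each candidate has at most $r+2$ supporters, so the reported utilities sum to at most $r+2$. Every set $T$ of long voters therefore satisfies
$$\sum_{i\in T}w_i\le(r+2)n-r(n-|T|-r)=r|T|+2n+r^2.\tag{4}$$

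Next, we bound the utility of short voters from below. Let $I$ be the set of blocks with $c_b\le(r+2)\sqrt h$. This set is non-empty and omits at most $\sqrt h$ blocks. Each omitted block costs more than its size, so $\sum_{b\in I}c_b\le|S|$. The last bracket in (3) is at most $\max_{i\in S}s_i'\le r(r+2)\sqrt h$. The core requires $E\ge|S|$, and hence $\sum_{b\in I}t_b=O(\sqrt h)$.

If a block $b\in I$ has no poor voter, then $X_b+t_b\ge r$, and a short voter $i$ in this block has $s_i\ge r$. Such a voter thus has $w_i\ge2r-t_b$. In a profile with $k$ short voters, it follows that
$$\sum_{i\text{ short}}w_i\ge2rk-O(\sqrt h).\tag{5}$$

Now draw a profile at random, independently for each block. With probability $1/2$, all voters of the block are long. Otherwise, one uniformly chosen member is short. Let $T$ be the union of the blocks without a short voter. If the rule has a finite incentive ratio $\gamma$, then independence gives
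$$\mathbb E[w_i\mid i\text{ is short}]\le\gamma\,\mathbb E[w_i\mid i\in T]\qquad\text{for all }i\in N.$$
The two conditioning events have probabilities $\frac1{2(r+2)}$ and $\frac12$. Summing over $i$ yields
$$2(r+2)\,\mathbb E\Big[\sum_{i\text{ short}}w_i\Big]\le2\gamma\,\mathbb E\Big[\sum_{i\in T}w_i\Big].$$
Since $\mathbb E[k]=h/2$ and $\mathbb E|T|=n/2$, inequalities (4) and (5) imply
$$2rn-O(\sqrt h)\le\gamma\big((r+4)n+2r^2\big).$$
Letting $h\to\infty$ gives $\gamma\ge\frac{2r}{r+4}$, and letting $r\to\infty$ proves the claim.

**Proof of Claim (2):** Let $h=r+1$, and consider a profile with $k\in\{r,r+1\}$ short voters. By anonymity and neutrality, $s_i$ is the same for all short voters, and it equals $t_b$ for all long voters of block $b$. Take $I=[h]$. Then $s_i'=0$ for all long voters, and $k\ge r$ implies that the last bracket in (3) vanishes. Efficiency therefore forces $t_b=0$ for all $b$, so long voters receive nothing from the candidates $y_R$.

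By GFS, each $X_b$ is now at least the number of long voters in $N_b$, and $n\sum_Rp(y_R)\ge k$. These lower bounds add up to $n$, so all of them are attained. In particular, $\sum_is_i=rk$, and every short voter has $s_i=r$.

For $k=r$, a voter in the block without a short voter thus has utility $(r+2)/n$. If she switches to her short ballot, we reach the case $k=r+1$, where her true utility is $((r+1)+r)/n$. The incentive ratio is hence at least $\frac{2r+1}{r+2}$, which tends to $2$. $\square$

**Remark 4.** Large electorates do not help against Theorem 5. Add one new candidate and any number of voters who approve only this candidate. Both the core and GFS give the original candidates exactly the budget share of the original voters. Rescaling this part of the outcome yields a rule with the same properties on the original profiles. So every bound below $2$ is already reached for a fixed $m$ and all large $n$.

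## 4 Conclusion

Efficiency and positive share are compatible with every incentive ratio above $1$. In large electorates, this remains true when we add individual fair share and almost exact proportional fairness. The ratio $2$ of $\mathsf{NASH}$ is nevertheless optimal for the exact core. On linear utilities, it is also optimal among efficient rules that are anonymous and neutral, and among efficient rules that guarantee fair shares in electorates of all sizes.

Two questions remain open. The first is the true order of $n_0$: Theorem 4 only shows that it must grow at least linearly in $m$, which is far below our upper bound. The second is whether Theorem 4 has an analogue for approval ballots. In particular, we do not know whether every efficient approval-based rule that satisfies IFS, or even GFS, for all $n$ and $m$ has incentive ratio at least $2$. Theorem 5 proves this for GFS only under anonymity and neutrality.

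## A Omitted Proofs from Section 3.1

We prove the three claims of Lemma 1 in order.

**Proof of Claim (1):** Two numbers with the same value of $\ell$ are within a factor of $\lambda$ of each other. So if $g$ represents the cell of $p$, then $p\ge\lambda g$, $g\ge\lambda p$, and $u(g)\ge\lambda u'(g)$. By (1),
$$u(p)\ge\lambda u(g)\ge\lambda^2u'(g)\ge\lambda^3u'(p)=\theta u'(p).$$

**Proof of Claim (2):** Let $V$ and $V'$ be the maxima of $u$ over $P$ and $P'$, so that $V\ge(1-\xi)V'$. Take $p\in\operatorname{cut}(P,u)$, and choose $p'\in P'$ with $p'\ge(1-\xi)p$. Then
$$u(p')\ge(1-\xi)^2\theta V'\ge(\theta-2\xi)V'.$$
Let $p^*$ maximize $u$ over $P'$. Put $t=2\xi/\delta\le1$ and $p''=(1-t)p'+tp^*\in P'$. By concavity,
$$u(p'')\ge\big(\theta-2\xi+t(\delta+2\xi)\big)V'\ge\theta V',$$
so $p''\in\operatorname{cut}(P',u)$. Moreover, $p''\ge(1-t)(1-\xi)p\ge(1-3\xi/\delta)p$. The other direction is symmetric.

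**Proof of Claim (3):** We use a classical theorem of Minkowski and Radon [5]: if $c$ is the centroid of a compact convex set $K$ of dimension $d\ge1$, then $c+(c-p)/d\in K$ for all $p\in K$. Subsets of $\Delta$ have dimension below $m$. So the centroid $c$ of any non-empty compact convex set $K\subseteq\Delta$ satisfies
$$c+\frac{c-p}{m}\in K\qquad\text{and}\qquad c\ge\frac{p}{m+1}\qquad\text{for all }p\in K.\tag{6}$$
The second statement follows from the first because points of $K$ are non-negative. Both are trivial if $K$ is a single point.

Let $Q_0=P$ and $Q_k=\operatorname{cut}(Q_{k-1},v_k)$ for $k\in[r]$, where $Q_r=Q$. Write $V_k=\max_{p\in Q_{k-1}}v_k(p)$. We split the sequence into phases, each of which lasts until the centroid of its initial set is cut off. Formally, put $k_0=0$. Given $k_s$, let $c_s$ be the centroid of $Q_{k_s}$. If $c_s\in Q_r$, stop and set $D=s$. Otherwise, let $k_{s+1}>k_s$ be the first index $k$ with $c_s\notin Q_k$, and let $p_s$ maximize $v_k$ over $Q_{k-1}$ for this $k$.

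*Each phase loses a bounded factor.* Let $s<D$ and $k=k_{s+1}$. Since $c_s\in Q_{k-1}$, the point $\theta p_s+\delta c_s$ lies in $Q_k$. Together with (6), this gives
$$\mu(Q_{k_{s+1}})\ge\delta\,\mu(c_s)\ge\frac{\delta}{m+1}\,\mu(Q_{k_s}).$$
Similarly, $\mu(Q_r)\ge\mu(c_D)\ge\mu(Q_{k_D})/(m+1)$. Hence $\mu(Q)\ge(\frac{\delta}{m+1})^{D+1}\mu(P)$, and it remains to prove that $D\le H^m$.

*Each phase removes a point by a clear margin.* Let $\sigma=\delta/(2m)$. For $s<D$ and $k=k_{s+1}$, define
$$q_s=c_s+\frac{c_s-p_s}{2m}.$$
By (6), $q_s$ is the midpoint of $c_s$ and another point of $Q_{k_s}$. Consequently,
$$q_s\in Q_{k_s}\qquad\text{and}\qquad q_s\ge\frac{c_s}{2}\ge\frac{p}{2m+2}\quad\text{for all }p\in Q_{k_s}.\tag{7}$$
We have $c_s=(2m\,q_s+p_s)/(2m+1)$, and $c_s$ is removed by the $k$-th cut. Concavity therefore implies
$$\theta V_k>v_k(c_s)\ge\frac{2m\,v_k(q_s)+V_k}{2m+1}.$$
Rearranging yields
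$$v_k(q_s)<(\theta-\sigma)V_k\le(1-\sigma)\theta V_k.\tag{8}$$

*There are few phases.* Let $s<s'<D$ and $k=k_{s+1}$. As $q_{s'}\in Q_k$, we have $v_k(q_{s'})\ge\theta V_k$. By (1) and (8), the inequality $q_s\ge(1-\sigma)q_{s'}$ must fail. So there is a candidate $x$ with
$$q_s(x)<(1-\sigma)\,q_{s'}(x).$$
Whenever $s<s'$ and this inequality holds, we draw an arc of color $x$ from $s$ to $s'$.

Consider a path of $j\ge1$ arcs of color $x$ that leads from $s$ to $s'$. Since $q_{s'}\in Q_{k_s}$, (7) gives
$$q_s(x)<(1-\sigma)^jq_{s'}(x)\le e^{-\sigma j}(2m+2)\,q_s(x).$$
Thus $j<\ln(2m+2)/\sigma\le H$.

We finish with the labeling argument familiar from the Erdős–Szekeres theorem [9]. Let $h_x(s)\in\{0,\dots,H-1\}$ be the number of arcs in a longest path of color $x$ that starts at $s$. An arc of color $x$ from $s$ to $s'$ implies $h_x(s)>h_x(s')$. Since any two indices are joined by an arc, the vectors $(h_x(s))_{x\in C}$ for $s=0,\dots,D-1$ are pairwise distinct. Therefore $D\le H^m$. $\square$
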